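\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}

\title[Convexity and sumsets by sorting]{Convexity and sumsets by sorting:\\
a short elementary proof of the Li--Roche-Newton estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Roche-Newton proved that
$|f(A)+C|^6|A-A|^5\gg |A|^{14}/\log^2|A|$ when $f$ is strictly convex and
$|C|\approx|A|$, together with similar bounds for $A+A$ and $A+f(A)$.
We prove all three bounds from scratch, with the same logarithmic factors and
for sets $C$ of any size. We sort the pairs of elements of $A$ by the
multiplicity of their difference, and bound the $j$th multiplicity in two ways.
The proof uses no incidence theorem, dyadic decomposition, fractional energy
or H\"older inequality.
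\end{abstract}

\maketitle

\section{Introduction}

The letters $A,B,C,X$ denote finite nonempty sets of reals, and all implied
constants are absolute.

\begin{theorem}\label{main}
Let $|A|\ge2$, and let $f$ be strictly convex or strictly concave on an interval
containing $A$. Then, for every $C$,
\begin{align}
|f(A)+C|^{6}\,|A-A|^{5}&\gg \frac{|A|^{11}|C|^{3}}{\log^2|A|},\label{diff}\\
|f(A)+C|^{10}\,|A+A|^{9}&\gg \frac{|A|^{19}|C|^{5}}{\log^2|A|},\label{sum}\\
|A+f(A)|^{19}&\gg \frac{|A|^{24}}{\log^2|A|}.\label{mixed}
\end{align}
\end{theorem}

For $|C|\approx|A|$, inequality \eqref{diff} is the main theorem of Li and
Roche-Newton \cite[Theorem~1.1]{LRN}, and \eqref{sum} and \eqref{mixed} are their
Theorems~1.2 and~1.3. In particular, since $|f(A)|\ge|A|/2$, the choice $C=f(A)$
gives
\[
\max\{|A-A|,\ |f(A)+f(A)|\}\gg |A|^{14/11}(\log|A|)^{-2/11}.
\]

\subsection*{Known results}
Elekes, Nathanson and Ruzsa \cite{ENR} obtained bounds of this kind with exponent
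$5/4$. Schoen and Shkredov \cite{SS} proved
$|A-A|\gg|A|^{8/5}(\log|A|)^{-2/5}$ for convex sets $A$, and \cite{Li,LRN}
extended their method. Longer arguments have since given better exponents.
Stevens and Warren \cite{SW} reached $49/38$, up to logarithms, for $|A+f(A)|$ and
for $\max\{|A+A|,|f(A)+f(A)|\}$. For convex sets, after work of Bloom \cite{Bl}
and Cushman \cite{Cu}, the bounds $|A-A|\ge|A|^{5/3-o(1)}$ and
$|A+A|\ge|A|^{8/5-o(1)}$ were proved by Cushman, Demeter and Wu \cite{CDW} using
harmonic analysis. We claim no new exponent.

\subsection*{Known proofs}
The proof in \cite{LRN} starts from the Szemer\'edi--Trotter theorem for curves.
It derives three kinds of energy estimate by dyadic decompositions, and combines
them with H\"older's inequality and a lemma of Li \cite{Li} on the energy of
order $3/2$.

The simplest version of this argument that we know is due to Ruzsa, Shakan,
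Solymosi and Szemer\'edi \cite[\S5]{RSSS}. It treats only the difference set of a
convex set, and it allows an unspecified power of the logarithm. It quotes a third
moment bound derived from Szemer\'edi--Trotter, selects popular differences by
dyadic pigeonholing, and interpolates to reach a second moment.
Bradshaw, Hanson and Rudnev \cite[\S3]{BHR}, following Garaev \cite{Ga}, prove
that third moment bound for convex sets without incidence geometry. Their
extension to convex functions is in terms of a threefold sumset, whereas
Theorem~\ref{main} needs the twofold sumset $f(A)+C$.

\subsection*{What is new}
We replace the level sets and energy inequalities of these proofs by one sorted
list. Give each pair $(a,a')\in A^2$ the number of representations of $a-a'$ as a
difference in $A$, and sort these numbers as $m_1\ge m_2\ge\cdots$. Two direct
counts give
\[
m_j\le \frac{\kappa|A|}{\sqrt j}
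\qquad\text{and}\qquad
m_j\le \frac{Q}{j^2}
\]
for explicit $\kappa$ and $Q$. The difference set has size exactly $\sum 1/m_j$,
and the second and third energies are $\sum m_j$ and $\sum m_j^2$. Each of these is
therefore estimated by summing a power of $j$. This removes the dyadic
decompositions, the selection of a popular level, the interpolation, and Li's
lemma. The whole proof of \eqref{diff} consists of one pigeonhole count and one
application of Cauchy--Schwarz. One further paragraph gives \eqref{sum} and
\eqref{mixed}.

The proof also gives slightly more than \cite{LRN}. The size of $C$ is
unrestricted, convexity can be weakened to the admissibility condition below,
and the logarithm can be reduced (Section~\ref{sec:remark}).

The ideas behind the two counts are not ours. Counting nearby consecutive points,
as in Lemma~\ref{one}, goes back to Garaev \cite{Ga}, Solymosi \cite{So} and
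Solymosi and Tardos \cite{ST}; see also \cite{RSSS,BHR}. The triples in
Lemma~\ref{two} are those of Schoen and Shkredov \cite{SS}, in the form used in
\cite{RSSS,SW}. No result of these papers is assumed.

\section{Setup}

Call $f\colon A\to\R$ \emph{admissible} if it is strictly monotone and the vectors
\[
\bigl(a'-a,\ f(a')-f(a)\bigr)\qquad(a,a'\in A,\ a\ne a')
\]
are all distinct. The inverse of an admissible function is admissible.

Let $f$ be as in Theorem~\ref{main}. These vectors are distinct because
$x\mapsto f(x+h)-f(x)$ is strictly monotone for each $h\ne0$. Also, $A$ splits
into an initial and a final segment, on each of which $f$ is strictly monotone.
Passing to the larger segment affects only the constants in Theorem~\ref{main}.
So it suffices to prove \eqref{diff}--\eqref{mixed} for admissible $f$, with
$\log|A|$ replaced by
\[
H=\sum_{j\le n^2}\frac1j\le 1+2\ln n,\qquad\text{where } n=|A|\ge1 .
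\]

Let $r_{A,X}(s)$ be the number of pairs $(a,x)\in A\times X$ with $a-x=s$, and
write $r_A=r_{A,A}$. The \emph{multiplicity} of a pair $(a,x)$ is $r_{A,X}(a-x)$.
Sort the $|A||X|$ pairs by decreasing multiplicity, breaking ties arbitrarily,
and let $m_j(A,X)$ be the multiplicity of the $j$th pair. A difference $s$
contributes $r_{A,X}(s)$ terms equal to $r_{A,X}(s)$, so for every $p$,
\begin{equation}\label{moments}
\sum_j m_j(A,X)^p=\sum_{s\in A-X}r_{A,X}(s)^{p+1}.
\end{equation}
Say that $A$ is \emph{$\kappa$-spread} if
\[
m_j(A,X)\le \frac{\kappa|X|}{\sqrt j}
\qquad\text{for all $X$ and all $j\le|A||X|$.}
\]
This is a sorted form of Shkredov's notion of a Szemer\'edi--Trotter set \cite{Sh}.

\section{The two counts}

\begin{lemma}\label{one}
If $f\colon A\to\R$ is admissible, then for every $C$ the set $A$ is
$\kappa$-spread with $\kappa=16|f(A)+C|/\sqrt{|C|}$.
\end{lemma}

\begin{proof}
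Fix $X$ and $j$, and put $Y=f(A)+C$, $r=r_{A,X}$ and $t=m_j(A,X)$. We must show
that $j|C|t^2\le256|X|^2|Y|^2$. For $t=1$ this holds because $j\le|A||X|$ and
$|A|,|C|\le|Y|$. So let $t\ge2$.

For each $s$ with $r(s)\ge t$ and each $c\in C$, the $r(s)$ points
\[
(a-s,\ f(a)+c)\qquad(a\in A,\ a-s\in X)
\]
form a strictly monotone chain in the grid $X\times Y$. A \emph{step} is a pair of
consecutive points of a chain. A step determines $s$ and $c$: by admissibility its
difference vector determines the element $a$ belonging to its left endpoint, and
that endpoint then gives $s$ and $c$.

Number the elements of $X$ and of $Y$ in increasing order, and measure the width
and height of a step by these numbers. Both are positive integers. Along one chain
the widths sum to less than $|X|$ and the heights to less than $|Y|$. So at most
$t/8$ of its steps have width above $8|X|/t$, and at most $t/8$ have height above
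$8|Y|/t$. Call the remaining steps \emph{short}. The chain has at least
$r(s)-1-t/4\ge r(s)/4$ of them.

The first $j$ pairs have multiplicity at least $t$, so
$\sum_{s:\,r(s)\ge t}r(s)\ge j$. Hence there are at least $j|C|/4$ distinct short
steps. Since all chains rise or all chains fall, a step is determined by its left
endpoint, its width and its height. Therefore
\[
\frac{j|C|}{4}\le |X||Y|\cdot\frac{8|X|}{t}\cdot\frac{8|Y|}{t}.\qedhere
\]
\end{proof}

\begin{lemma}\label{two}
Let $A$ and $B$ be $\kappa$-spread sets of size $n$, and let $S=A\pm B$, with
either sign. Then for all $j\le n^2$,
\[
m_j(A,A)\le \frac{Q}{j^2},\qquad\text{where } Q=2\kappa^3Hn^{1/2}|S|^{3/2}.
\]
\end{lemma}

\begin{proof}
Take the $jn$ triples $(a,a',b)$ in which $(a,a')$ is one of the first $j$ pairs
of $A\times A$ and $b\in B$. Map them to $S\times S$ by
\[
(a,a',b)\longmapsto(u,v)=(a\pm b,\ a'\pm b).
\]
Let $N$ be the size of the image, and let $T$ be the number of ordered pairs of
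triples with the same image. By Cauchy--Schwarz, $(jn)^2\le NT$.

Each image point has $u-v=a-a'$, so it gives at least $m_j(A,A)$ solutions of
$e-u=e'-v$ with $e,e'\in A$. The total number of solutions with $e,e'\in A$ and
$u,v\in S$ is $\sum_s r_{A,S}(s)^2$. By \eqref{moments} with $p=1$,
\[
N\,m_j(A,A)\le\sum_i m_i(A,S)\le\sum_{i\le n|S|}\frac{\kappa|S|}{\sqrt i}
\le2\kappa n^{1/2}|S|^{3/2}.
\]

Two triples with the same image differ by a vector $(s,s,\mp s)$, and $r_B$ is
even, so $T\le\sum_s r_A(s)^2r_B(s)$. By \eqref{moments} with $p=2$,
\begin{equation}\label{third}
\sum_s r_A(s)^3=\sum_i m_i(A,A)^2\le\sum_{i\le n^2}\frac{\kappa^2n^2}{i}
=\kappa^2n^2H,
\end{equation}
and the same holds for $B$. Since $3x^2y\le2x^3+y^3$ for $x,y\ge0$, we get
$T\le\kappa^2n^2H$. Substituting the bounds for $N$ and $T$ into $(jn)^2\le NT$
proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}

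Write $m_j=m_j(A,A)$.

\subsection*{Differences}
Take $\kappa$ from Lemma~\ref{one}, and apply Lemma~\ref{two} with $B=A$ and
$S=A-A$. By \eqref{moments} with $p=-1$,
\[
|A-A|=\sum_{j\le n^2}\frac1{m_j}\ge\sum_{j\le n^2}\frac{j^2}{Q}\ge\frac{n^6}{3Q}
=\frac{n^{11/2}}{6\kappa^3H|A-A|^{3/2}}.
\]
Thus $36\kappa^6H^2|A-A|^5\ge n^{11}$. Since
$\kappa^6=2^{24}|f(A)+C|^6/|C|^3$, this is \eqref{diff}.

\subsection*{Sums}
Let $A$ and $B$ be $\kappa$-spread sets of size $n$, and apply Lemma~\ref{two}
with $S=A+B$. Put $E_A=\sum_s r_A(s)^2=\sum_j m_j$. For every real $J>0$,
\[
E_A\le\sum_{j\le J}\frac{\kappa n}{\sqrt j}+\sum_{j>J}\frac{Q}{j^2}
\le2\kappa n\sqrt J+\frac{2Q}{J}.
\]
Choosing $\sqrt J=E_A/(4\kappa n)$ gives $E_A^3\le64\kappa^2n^2Q$. By symmetry the
same bound holds for $E_B$. The equation $a+b=a'+b'$, with $a,a'\in A$ and
$b,b'\in B$, has $\sum_s r_A(s)r_B(s)$ solutions. So by Cauchy--Schwarz,
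\begin{equation}\label{cs}
\frac{n^4}{|S|}\le\sum_s r_A(s)r_B(s)\le\frac{E_A+E_B}{2}.
\end{equation}
Hence $n^{12}\le64\kappa^2n^2Q|S|^3=2^7\kappa^5Hn^{5/2}|S|^{9/2}$, that is,
\[
2^{14}\kappa^{10}H^2|A+B|^9\ge n^{19}.
\]
With $B=A$ and $\kappa$ from Lemma~\ref{one}, this is \eqref{sum}. For
\eqref{mixed}, take $B=f(A)$ and $\kappa=16|A+f(A)|/\sqrt n$. Both sets are
$\kappa$-spread by Lemma~\ref{one}, applied to $f$ with $C=f(A)$ and to $f^{-1}$
with $C=A$. This completes the proof. \qed

\section{A remark on the logarithm}\label{sec:remark}

In Theorem~\ref{main}, $\log|A|$ can be replaced by $\log(2|S|/|A|)$, where $S$ is
$A-A$, $A+A$ or $A+f(A)$ respectively. Indeed, $H$ enters only through
\eqref{third}. Since also $m_i\le n$, we have $m_i^2\le2\kappa^2n^2/(i+\kappa^2)$.
So $H$ may be replaced by
\[
\sum_{i\le n^2}\frac{2}{i+\kappa^2}\le2\ln\Bigl(1+\frac{n^2}{\kappa^2}\Bigr).
\]
Spreadness gives $E_A,E_B\le2\kappa n^2$. Inequality \eqref{cs} holds for
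$S=A-B$ as well, so in all three cases $n/\kappa\le2|S|/n$, and the claim follows.

\begin{thebibliography}{99}

\bibitem{Bl} T.~F. Bloom, \emph{Control and its applications in additive
combinatorics}, arXiv:2501.09470.

\bibitem{BHR} P.~J. Bradshaw, B.~Hanson and M.~Rudnev, \emph{Higher convexity and
iterated second moment estimates}, Electron. J. Combin. \textbf{29}(3) (2022), P3.6.

\bibitem{Cu} A.~Cushman, \emph{A note on the sum-product problem and the convex
sumset problem}, arXiv:2512.13849.

\bibitem{CDW} A.~Cushman, C.~Demeter and S.~Wu, \emph{Near optimal three-fold
additive energy bound for points on convex curves}, arXiv:2608.12316.

\bibitem{ENR} G.~Elekes, M.~B. Nathanson and I.~Z. Ruzsa, \emph{Convexity and
sumsets}, J. Number Theory \textbf{83} (2000), 194--201.

\bibitem{Ga} M.~Z. Garaev, \emph{On lower bounds for the $L_1$-norm of some
exponential sums}, Mat. Zametki \textbf{68} (2000), 842--850.

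\bibitem{Li} L.~Li, \emph{On a theorem of Schoen and Shkredov on sumsets of convex
sets}, arXiv:1108.4382.

\bibitem{LRN} L.~Li and O.~Roche-Newton, \emph{Convexity and a sum-product type
estimate}, Acta Arith. \textbf{156} (2012), 247--255; arXiv:1111.5159.

\bibitem{RSSS} I.~Ruzsa, G.~Shakan, J.~Solymosi and E.~Szemer\'edi, \emph{On
distinct consecutive differences}, arXiv:1910.02159.

\bibitem{SS} T.~Schoen and I.~D. Shkredov, \emph{On sumsets of convex sets},
Combin. Probab. Comput. \textbf{20} (2011), 793--798.

\bibitem{Sh} I.~D. Shkredov, \emph{On sums of Szemer\'edi--Trotter sets},
arXiv:1410.5662.

\bibitem{So} J.~Solymosi, \emph{On the number of sums and products}, Bull. London
Math. Soc. \textbf{37} (2005), 491--494.

\bibitem{ST} J.~Solymosi and G.~Tardos, \emph{On the number of $k$-rich
transformations}, Proc. 23rd Symposium on Computational Geometry, ACM, 2007.

\bibitem{SW} S.~Stevens and A.~Warren, \emph{On sum sets and convex functions},
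Electron. J. Combin. \textbf{29}(2) (2022), P2.18.

\end{thebibliography}

\end{document}
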